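\documentclass[english,a4paper,abstract=true]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,parskip,hyperref}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb R}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\title{Embedded hyperspheres of constant scalar and higher order mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all $n\ge3$ and $2\le k\le n-1$ we construct embedded hypersurfaces of $S^{n+1}$ that are diffeomorphic to $S^n$, have constant $k$-th mean curvature, and are not round. In particular the Hopf problem for hypersurfaces of constant scalar curvature in the sphere has a negative answer in every dimension $n\geq 3$, even among embeddings. For $k\le n-2$ we also give examples on which the curvature equation is elliptic.
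\end{abstract}

\section{Introduction}

Let $\Sigma$ be a closed two-sided hypersurface of the unit sphere $S^{n+1}$ with principal curvatures $\kappa_1,\dots,\kappa_n$. Its \textit{$k$-th mean curvature} is
$$H_k=\binom nk^{-1}\sigma_k(\kappa_1,\dots,\kappa_n),$$
where $\sigma_k$ is the $k$-th elementary symmetric polynomial. Thus $H_1$ is the mean curvature, $H_n$ is the Gauss--Kronecker curvature, and $n(n-1)(1+H_2)$ is the scalar curvature. We call $\Sigma$ a \textit{hypersphere} if it is diffeomorphic to $S^n$, and \textit{round} if it is a geodesic sphere.

Two kinds of hypotheses are known to force a hypersurface of constant $H_k$ to be round. For $n=2$ it suffices that $\Sigma$ is a hypersphere, by the theorems of Liebmann, Hopf and Chern \cite{hopf,chern}. For any $n$ it suffices that $\Sigma$ is connected and embedded in an open hemisphere, by work of Alexandrov \cite{alexandrov}, Ros \cite{ros}, Korevaar \cite{korevaar} and Montiel and Ros \cite{montiel-ros}. The hemisphere cannot simply be dropped, as is shown by the Clifford hypersurfaces and by the rotational examples of Leite \cite{leite} and of Cheng, Li and Wei \cite{clw}. None of these is a hypersphere. This leaves the \textit{Hopf problem} for $H_k$: is an embedded hypersphere of constant $H_k$ in $S^{n+1}$ round?

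For $k=1$ this contains Chern's spherical Bernstein problem, and the answer is negative for all $n\ge3$ by Hsiang \cite{hsiang}, Tomter \cite{tomter} and the recent computer-assisted work of Qin, Wang and Zhou \cite{qwz}. For $k\ge2$ the equation is fully nonlinear, and to our knowledge no counterexample was known in any dimension. We prove:

\begin{maintheorem}\label{thm: A}
Let $n\ge3$ and $2\le k\le n-1$. For every sufficiently small $r>0$ there is a non-round, smoothly embedded hypersphere in $S^{n+1}$ whose $k$-th mean curvature is constant and equal to that of the Clifford hypersurface $S^{n-k+1}(\cos r)\times S^{k-1}(\sin r)$. It is invariant under $O(n-k+1)\times O(k)$.
\end{maintheorem}

For $k=2$ the theorem realises every number slightly larger than $(n-1)(n-2)$ as the constant scalar curvature of an embedded hypersphere. For example, $S^4$ contains embedded three-spheres of scalar curvature $2+\epsilon$ for all small $\epsilon>0$. For $k\ge3$ every sufficiently negative value of $H_k$ occurs. The case $k=n$ has to be excluded. Indeed, if $n$ is even then $TS^n$ has no proper non-zero subbundle, so a hypersphere with constant $H_n\neq0$ has definite second fundamental form. It is then embedded in an open hemisphere \cite{docarmo-warner}, and hence round.

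The rigidity theorems in the hemisphere depend on the principal curvatures lying in the G\aa rding cone $\Gamma_k$, where the equation is elliptic. The examples of Theorem \ref{thm: A} do not have this property. A second construction shows that assuming it does not restore rigidity:

\begin{maintheorem}\label{thm: B}
Let $n\ge3$ and $1\le k\le n-2$, and let $q$ be the positive root of $nq^k+kq=n-k$. There is a sequence of pairwise non-congruent, non-round, smoothly embedded hyperspheres in $S^{n+1}$, each with constant $H_k$ and with principal curvatures in $\Gamma_k$, along which $H_k\to q^{k/2}$.
\end{maintheorem}

For $k=2$ and $n\ge4$ the scalar curvatures of these hyperspheres tend to $2(n-1)^2$. We do not decide whether there are elliptic examples for $k=n-1$, examples with $H_k=0$ for $k\ge 2$, or examples with $k=n$ odd.

Both proofs reduce the problem to an ordinary differential equation on a two-dimensional orbit space, as in \cite{hsiang}; for the scalar curvature in Euclidean space see Okayasu \cite{okayasu}. Theorem \ref{thm: A} then follows by sorting the initial values into types, a shooting technique used for self-shrinkers by Angenent \cite{angenent} and Riedler \cite{riedler}. Theorem \ref{thm: B} joins a round sphere to a Clifford hypersurface that touches it along a circle. For the mean curvature, configurations of spheres and Clifford hypersurfaces touching along circles in $S^4$ were studied numerically by Perdomo \cite{perdomo}, and such pieces were glued at points by Butscher \cite{butscher}.

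Section \ref{sec: reduction} derives the differential equation and describes its solutions near the singular orbits. Section \ref{sec: existence} proves Theorems \ref{thm: A} and \ref{thm: B}, each up to one technical proposition. These two propositions are proved in Section \ref{sec: proofs}.

\section{Reduction and profile equation}\label{sec: reduction}

Subsection \ref{sec: sigma} lists the algebraic facts that we need. In subsections \ref{sec: inv} and \ref{sec: ode} the condition that $H_k$ is constant is written as an equation for a curve. This equation is singular on the boundary of the orbit space, which is the subject of subsection \ref{sec: elementary}.

\subsection{Elementary symmetric polynomials}\label{sec: sigma}

For $1\le j\le N$ the \textit{G\aa rding cone} is $\Gamma_j=\{\xi\in\R^N\mid\sigma_1(\xi),\dots,\sigma_j(\xi)>0\}$. We use the following facts:
\begin{enumerate}[(F1)]
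\item $\Gamma_j$ is the connected component of $\{\sigma_j>0\}$ containing $(1,\dots,1)$, and all first partial derivatives of $\sigma_j$ are positive on $\Gamma_j$.
\item For $j\ge2$ the quotient $\sigma_j/\sigma_{j-1}$ is concave on $\Gamma_{j-1}$.
\item If no entry of $\xi$ is zero, then $\sigma_{j-1}(\xi)$ and $\sigma_j(\xi)$ are not both zero.
\end{enumerate}
For (F1) and (F2) see \cite{cns,huisken-sinestrari}. Fact (F3) follows from Rolle's theorem, since a multiple root of a derivative of $\prod_i(t+\xi_i)$ is a root of the polynomial itself.

\subsection{Reduction for invariant hypersurfaces}\label{sec: inv}

Let $a,b\ge1$ with $a+b=n-1$, and let $O(a+1)\times O(b+1)$ act on $S^{n+1}\subset\R\times\R^{a+1}\times\R^{b+1}$. The orbit space is the lune $\{(z,x,y)\in S^2\mid x,y\ge0\}$, on which we use the coordinates
$$(z,x,y)=(\cos u\cos\theta,\ \cos u\sin\theta,\ \sin u),\qquad \theta\in[0,\pi],\quad u\in[0,\tfrac\pi2).$$
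Let $e_\theta,e_u$ be the unit coordinate vectors. All our curves are graphs $u=u(\theta)$, and a prime denotes $\frac d{d\theta}$. We write the unit tangent and unit normal as
$$T=\cos\alpha\,e_\theta+\sin\alpha\,e_u,\qquad \nu=-\sin\alpha\,e_\theta+\cos\alpha\,e_u,\qquad|\alpha|<\tfrac\pi2 .$$
The curve generates the hypersurface $\{(z,x\omega,y\omega')\mid\omega\in S^a,\ \omega'\in S^b\}$, with unit normal $(\nu_z,\nu_x\omega,\nu_y\omega')$. Its principal curvatures, the eigenvalues of the differential of the normal, are
\begin{equation}\label{eq: lambda-mu}
\lambda=\frac{\nu_y}y=\cos\alpha\cot u,\qquad \mu=\frac{\nu_x}x=-\cos\alpha\tan u-\frac{\sin\alpha\cot\theta}{\cos u},
\end{equation}
with multiplicities $b$ and $a$, together with the curvature $\kappa$ of the curve, given by $\nu'=\kappa\,(z,x,y)'$. From $T_x=\cos\alpha\cos\theta-\sin\alpha\sin u\sin\theta$ one checks that
\begin{equation}\label{eq: Tx}
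-\sin\alpha\;T_x=\sin u\sin\theta\,(1+\lambda\mu).
\end{equation}

\begin{defn}
A \textit{closing curve} is the graph of a continuous function $u:[0,\theta_1]\to[0,\frac\pi2)$, where $0<\theta_1<\pi$, that is smooth and positive on $[0,\theta_1)$ and vanishes at $\theta_1$. We require that $u$ is a smooth function of $x^2$ near $\theta=0$, and that $\theta$ is a smooth function of $y^2$ near $\theta=\theta_1$.
\end{defn}

\begin{proposition}\label{prop: closing}
A closing curve generates a smoothly embedded hypersphere.
\end{proposition}
\begin{proof}
Parametrise the curve with constant speed by $t\in[0,\frac\pi2]$. At $t=0$ the function $x$ extends smoothly as an odd function with non-zero derivative, while $y$ and $z$ extend as even functions. The same holds at $t=\frac\pi2$ with $x$ and $y$ exchanged. Hence $(\sin t\;\omega,\cos t\;\omega')\mapsto(z(t),x(t)\omega,y(t)\omega')$ is a smooth immersion of the unit sphere of $\R^{a+1}\times\R^{b+1}$. It is injective because the curve is a graph with $x,y>0$ between its end points.
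\end{proof}

\subsection{Profile equation}\label{sec: ode}

Let $s_j(\lambda,\mu)$ denote $\sigma_j$ of the vector with $b$ entries $\lambda$ and $a$ entries $\mu$. The hypersurface has $\sigma_k=c$ if and only if $\kappa s_{k-1}+s_k=c$. Where $s_{k-1}\ne0$ this reads
$$\kappa=K(\lambda,\mu):=\frac{c-s_k(\lambda,\mu)}{s_{k-1}(\lambda,\mu)},$$
and the curve solves
\begin{equation}
u'=\cos u\tan\alpha,\qquad \alpha'=-\frac{\cos u}{\cos\alpha}\,K(\lambda,\mu)-\sin u.\tag{$*$}
\end{equation}
The relations $\nu_y'=\kappa y'$ and $\nu_x'=\kappa x'$ can be written as
\begin{equation}
y\lambda'=(\kappa-\lambda)\,y',\qquad x\mu'=(\kappa-\mu)\,x'.\tag{$**$}
\end{equation}
There are three families of curves along which all principal curvatures are constant:
\begin{enumerate}[(i)]
\item The round sphere $z=\cos R$, $0<R<\frac\pi2$, is a graph over $[0,R]$. It has $\kappa=\lambda=\mu=\cot R$.
\item The Clifford hypersurface $u=r$ has $\kappa=\mu=-\tan r$ and $\lambda=\cot r$.
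\item The Clifford hypersurface $x=\sin R$ is a graph over $[R,\pi-R]$. It has $\kappa=\lambda=\tan R$ and $\mu=-\cot R$.
\end{enumerate}
We denote their values of $\sigma_k$ by $c_0(R)$, $c_1(r)$ and $c_2(R)$, respectively.

\subsection{Solutions of $(*)$ near the boundary and symmetry}\label{sec: elementary}

The reflection $(\theta,u,\alpha)\mapsto(\pi-\theta,u,-\alpha)$ preserves $\lambda$ and $\mu$ and maps solutions of $(*)$ to solutions. To start solutions on the boundary we use a standard lemma.

\begin{lemma}\label{lemma: singular}
Let $f_1,f_2$ be smooth near $(0,w_0,\ell_0)$, with $f_2=0$ and $\partial_\ell f_2<0$ at this point. Then for small $\tau>0$ the system
$$\frac{dw}{d\tau}=f_1(\tau,w,\ell),\qquad \tau\frac{d\ell}{d\tau}=f_2(\tau,w,\ell)$$
has exactly one solution that tends to $(w_0,\ell_0)$ as $\tau\to0$. It is jointly smooth, up to $\tau=0$, in $\tau$, in $w_0$ and in any parameters of $f_1,f_2$. Here $\ell_0$ varies as the nearby zero of $f_2(0,w_0,\cdot)$.
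\end{lemma}
\begin{proof}
Let $\beta=-\partial_\ell f_2(0,w_0,\ell_0)$. For $(\hat w,\hat\ell)(t)=(w,\ell)(t\tau)$, $t\in[0,1]$, the problem becomes
$$\hat w(t)=w_0+\tau\int_0^t\hat f_1(s)\,ds,\qquad \hat\ell(t)=\int_0^1s^{\beta-1}(\hat f_2+\beta\hat\ell)(st)\,ds,$$
where $\hat f_i(t)=f_i(t\tau,\hat w(t),\hat\ell(t))$. For $\tau=0$ the constant $(w_0,\ell_0)$ is a solution, and there the derivative of the right-hand side with respect to $(\hat w,\hat\ell)\in C^0([0,1],\R^2)$ has square zero. The implicit function theorem gives a locally unique solution, smooth in $\tau$ and the other data. By uniqueness its value at $(t,\tau)$ is its value at $(1,t\tau)$, so evaluation at $t=1$ proves the lemma.
\end{proof}

\begin{proposition}\label{prop: start}
Let $(\lambda_0,\mu_0)$ satisfy $\lambda_0>0$ and $s_{k-1}(\lambda_0,\mu_0)\neq0$.
\begin{enumerate}[(i)]
\item If $\lambda_0=\cot h$ and $K(\lambda_0,\mu_0)=\mu_0$, then $(*)$ has a unique solution with $(u,\alpha,\mu)\to(h,0,\mu_0)$ as $\theta\searrow0$. Near this point $u$ is a smooth function of $x^2$.
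\item If $\mu_0=-\cot\theta_0$ and $K(\lambda_0,\mu_0)=\lambda_0$, then $(*)$ has a unique solution with $(u,\alpha,\lambda)\to(0,\frac\pi2,\lambda_0)$ as $\theta\searrow\theta_0$. Near this point $\theta$ is a smooth function of $y^2$.
\end{enumerate}
These curves depend smoothly on $(h,c)$ and on $(\theta_0,c)$, respectively.
\end{proposition}
\begin{proof}
We begin with (ii). Use $y$ as the variable and $(\theta,\lambda)$ as the unknowns, so that $\cos\alpha=\lambda\tan u$. Then $\sin\alpha$ and $\mu$ are smooth functions of $(y^2,\theta,\lambda)$, and $\mu=-\cot\theta$ at $y=0$. The equation becomes
\begin{equation}\label{eq: y-system}
\frac{d\theta}{dy}=\frac{\lambda y}{\sin\alpha\cos^3u},\qquad y\frac{d\lambda}{dy}=K(\lambda,\mu)-\lambda.
\end{equation}
By the symmetry of $\sigma_k$ one has $\partial_\lambda K=-b$ wherever $K=\lambda$. So Lemma \ref{lemma: singular} applies with $\tau=y^2$.

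For (i) use $x$ as the variable and $(u,\mu)$ as the unknowns, and write $\sin\alpha=x\eta$. Then $\mu=-\cos\alpha\tan u-\eta\cos\theta$, which determines $\eta$ as a smooth function of $(x^2,u,\mu)$. The same is then true of $\cos\alpha$ and $T_x$, both of which equal $1$ at $x=0$. The equation becomes
$$\frac{du}{dx}=\frac{x\eta}{T_x},\qquad x\frac{d\mu}{dx}=K(\lambda,\mu)-\mu,$$
and $\partial_\mu K=-a$ wherever $K=\mu$. So Lemma \ref{lemma: singular} applies with $\tau=x^2$.
\end{proof}

We say that the solution in (i) \textit{starts at height $h$}, and that the solution in (ii) \textit{rises from $\theta_0$}.

\section{Existence of closing curves}\label{sec: existence}

By Proposition \ref{prop: closing} we have to find a solution that starts at some height $h$ and ends as the reflection of a rising solution. For Theorem \ref{thm: A} let $2\le k\le n-1$ and take
$$a=n-k,\qquad b=k-1.$$
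With this choice $\sigma_k$ contains no term $\lambda^k$. We use the quantities
$$\varrho=\frac1\lambda=\frac{\tan u}{\cos\alpha},\qquad m=-\mu\varrho=\tan^2u+\frac{\varrho\sin\alpha\cot\theta}{\cos u},$$
and the polynomials $P(m)=s_{k-1}(1,-m)=1+O(m)$ and $Q(m)=-s_k(1,-m)=am+O(m^2)$. The equation $\sigma_k=c$ takes the form
\begin{equation}\label{eq: g}
\kappa\varrho=g(m,c\varrho^k),\qquad g(m,e):=\frac{Q(m)+e}{P(m)}.
\end{equation}
As $Q(0)=0$, the function $K$ is smooth in $(\varrho,\mu)$ across $\varrho=0$, and
\begin{equation}\label{eq: K-expansion}
K=-a\mu+c\varrho^{k-1}+O\big((|\mu|+|\varrho|)^3\big).
\end{equation}
Thus $(*)$ extends smoothly across $u=0$ as long as $|\alpha|<\frac\pi2$, and $u\equiv0$ is a solution. The proof of Proposition \ref{prop: start} (i) applies unchanged to $h=0$, $\mu_0=0$.

\begin{lemma}\label{lemma: g}
There are $0<m_0<m_1$ and $e_0,C>0$ such that for $m\in[0,m_1]$ and $e\in[-e_0,0]$:
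$$P(m)>0,\qquad\partial_mg(m,e)>0,\qquad g(m,e)\ge am+Ce,\qquad g(m_0,e)<1<g(m_1,e).$$
\end{lemma}
\begin{proof}
Let $[0,\bar m)$ be the largest interval of this form on which $P>0$. The vector with $b$ entries $1$ and $a$ entries $-m$ lies in $\Gamma_{k-1}$ for $m=0$, hence for all $m\in[0,\bar m)$ by (F1). By (F2) the function $g(\cdot,0)$ is convex there, so $\partial_mg(m,0)\ge a$ and $g(m,0)\ge am$. It is unbounded, because $Q(\bar m)\ne0$ by (F3) if $\bar m<\infty$. Choose $m_0,m_1$ with $g(m_0,0)<1<g(m_1,0)$, let $C=\max_{[0,m_1]}1/P$, and take $e_0$ small.
\end{proof}

One has
$$c_1(r)=\tan^{2-k}r\,\Big(-(a+1)+\binom{a+1}2b\tan^2r+O(\tan^4r)\Big),$$
where the bracket is a polynomial in $\tan^2r$. We fix any $r>0$ so small that $c_1$ is strictly increasing on $(0,r]$ and
$$-(a+1)\tan^{2-k}r<c_1(r)<0,\qquad \tan^2r<m_0,\qquad(a+1)\tan^2r<e_0,$$
and we set $c=c_1(r)$. For $0<\varrho\le\tan r$ this gives $-e_0<-(a+1)\varrho^2\le c\varrho^k<0$. Hence, with $C_1=(a+1)C$,
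\begin{equation}\label{eq: kappa-lower}
\kappa\ge-a\mu-C_1\varrho\qquad\text{if }0<\varrho\le\tan r\text{ and }0\le m\le m_1.
\end{equation}
By (\ref{eq: g}) one has $g(\tan^2u,c_1(u)\tan^ku)=-\tan^2u$. Since $c_1$ is increasing,
\begin{equation}\label{eq: compare}
g(\tan^2u,c\tan^ku)>-\tan^2u\qquad\text{for }0<u<r.
\end{equation}

For $h\in(0,r]$ the condition $K=\mu$ of Proposition \ref{prop: start} (i) reads $g(m,c\tan^kh)+m=0$. It has a unique root $m\in(0,m_1)$. This root is a smooth function of $c\tan^kh$ vanishing at zero, so $\mu_0=-m\cot h$ extends smoothly to $h=0$ with value $0$. We obtain a smooth family of solutions starting at the heights $h\in[0,r]$, with $u\equiv0$ for $h=0$ and $u\equiv r$ for $h=r$. If $0<h<r$ then $m<\tan^2h$ by (\ref{eq: compare}), so $\alpha'(0)<0$. For small $\theta>0$ the solution therefore satisfies
\begin{equation}\label{eq: W}
u>0,\qquad-\tfrac\pi2<\alpha<0,\qquad\varrho<\tan r,\qquad0<m<m_1,\qquad\kappa\varrho<1.
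\end{equation}

\begin{defn}
For $h\in(0,r)$ let $(0,\theta_h)\subset(0,\pi)$ be the largest interval of this form on which the solution starting at height $h$ exists and satisfies (\ref{eq: W}). We call $h$:
\begin{enumerate}[(i)]
\item of \textit{type 1} if the solution extends past $\theta_h$, and $u>0$, $\kappa\varrho=1$, $(\kappa\varrho)'>0$ at $\theta_h$;
\item of \textit{type 2} if the solution extends past $\theta_h$, and $u=0$, $-\frac\pi2<\alpha<0$ at $\theta_h$;
\item of \textit{type 3} if $u\to0$ and $\alpha\to-\frac\pi2$ as $\theta\nearrow\theta_h$, while $\kappa$ and $\lambda$ tend to the same finite positive limit.
\end{enumerate}
\end{defn}

A curve of type 2 meets the side $y=0$ at an acute angle and generates a singular hypersurface. A curve of type 1 bends too much before it gets there. The curves we want are those of type 3.

\begin{proposition}\label{prop: types}
The following hold:
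\begin{enumerate}[(i)]
\item Every $h\in(0,r)$ has $\theta_h<\pi$ and is of exactly one of the three types.
\item If $h$ is close to $0$, then it is of type 2.
\item If $h$ is close to $r$, then it is of type 1.
\end{enumerate}
\end{proposition}

We postpone the proof to Section \ref{sec: proofs}.

\begin{proof}[Proof of Theorem \ref{thm: A}]
If $h$ is of type 1, there is a $\bar\theta>\theta_h$ with $u>0$ on $[0,\bar\theta]$ and $\kappa\varrho>1$ at $\bar\theta$. Both conditions persist for $\tilde h$ near $h$. Then $\theta_{\tilde h}<\bar\theta$ and $u(\theta_{\tilde h})>0$, so $\tilde h$ is of type 1.

If $h$ is of type 2, there is a $\bar\theta>\theta_h$ with $\kappa\varrho<1$ on $[0,\bar\theta]$ and $u(\bar\theta)<0$. Again this persists for $\tilde h$ near $h$. Since $\kappa\varrho\to1$ at the end of a curve of type 1 or 3, such $\tilde h$ are of type 2.

So the heights of type 1 and of type 2 form two disjoint, open, non-empty subsets of $(0,r)$, and some $h$ is of type 3. At the end of its curve $s_{k-1}=\lambda^{k-1}P(m)$ has a positive limit. By Proposition \ref{prop: start} (ii) the reflected curve is the solution rising from $\pi-\theta_h$. We thus have a closing curve, and Proposition \ref{prop: closing} gives an embedded hypersphere with $\sigma_k=c_1(r)$. It is not round, because $\mu<0<\lambda$.
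\end{proof}

\subsection{The elliptic case}\label{sec: elliptic}

For Theorem \ref{thm: B} let $1\le k\le n-2$ and $c>0$, and take
$$a=1,\qquad b=n-2.$$
Now $s_j=\binom bj\lambda^j+\binom b{j-1}\lambda^{j-1}\mu$, and $s_{k-1}$ is positive on the convex set
$$\mathcal A=\{(\lambda,\mu)\mid\lambda>0,\ (n-k)\lambda+(k-1)\mu>0\}.$$
As $(\lambda,\mu)$ ranges over $\mathcal A$, the vectors $(K,\mu,\lambda,\dots,\lambda)$ form a connected subset of $\{\sigma_k=c\}$ that contains a positive multiple of $(1,\dots,1)$. By (F1) they lie in $\Gamma_k$, and
\begin{equation}\label{eq: monotone}
\partial_\lambda K<0,\qquad\partial_\mu K<0\qquad\text{on }\mathcal A.
\end{equation}

The round sphere $z=\cos R$ ends at the point $\theta=R$, $u=0$, from which the Clifford hypersurface $x=\sin R$ rises. Their values of $\sigma_k$ are
$$c_0(R)=\binom nk\cot^kR,\qquad c_2(R)=\binom nk\tan^kR\;\frac{n-k-k\cot^2R}n.$$
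These agree exactly when $\cot^2R=q$, with $q$ as in Theorem \ref{thm: B}. Call this radius $R_*$ and the common value $c_*$. Since $kq<n-k$ we have $(\tan R_*,-\cot R_*)\in\mathcal A$, and $\frac{dc_0}{dR}<0<\frac{dc_2}{dR}$ at $R_*$.

For $(\theta_0,c)$ near $(R_*,c_*)$ the solution rising from $\theta_0$ stays close to the Clifford curve up to $\theta=\frac\pi2$. Let $\Phi(\theta_0,c)$ be its value $(u,\alpha)$ there. The map $\Phi$ is smooth, and $\Phi(R,c_2(R))=(\frac\pi2-R,0)$.

\begin{lemma}\label{lemma: jacobi}
Both components of $(A,B):=\partial_{\theta_0}\Phi(R_*,c_*)$ are non-zero.
\end{lemma}
\begin{proof}
Varying $\theta_0$ deforms the half $\theta\le\frac\pi2$ of $S^1(\sin R_*)\times S^{n-1}(\cos R_*)$ smoothly and keeps $\sigma_k$ fixed. The normal speed $\phi$ is a rotationally symmetric function on a closed hemisphere of $S^{n-1}$, equal to $-1$ at the pole. It satisfies the linearised equation $\sum_iF_i\,(\nabla_i\nabla_i\phi+(1+\kappa_i^2)\phi)=0$, where $F_i=\partial\sigma_k/\partial\kappa_i>0$. Writing $F_\lambda,F_\mu$ for the two values of $F_i$, and $\Delta$ for the Laplacian of the unit sphere $S^{n-1}$, this is
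$$\Delta\phi+\Lambda\phi=0,\qquad\Lambda=n-1+q\,F_\mu/F_\lambda.$$
Euler's relation gives $(n-1)F_\lambda\tan R_*-F_\mu\cot R_*=kc_*>0$, so $n-1<\Lambda<2n-2$. The spectrum of $S^{n-1}$ begins with $0$, $n-1$, $2n$, so $\Lambda$ is not an eigenvalue.

Up to non-zero factors, $A$ and $B$ are the value and the normal derivative of $\phi$ on the boundary of the hemisphere. If one of them vanished, odd or even reflection would extend $\phi$ to an eigenfunction.
\end{proof}

For $(h,c)$ near $(R,c_0(R))$ we start solutions at height $h$ with the root $\mu_0$ near $\cot R$. The next proposition says that a solution starting slightly below the round sphere passes through a thin neck and then follows the rising solution.

\begin{proposition}\label{prop: neck}
There is a compact interval $I$ with $R_*$ in its interior such that the following holds for all small $\epsilon>0$ and all $R\in I$. The solution with $c=c_0(R)$ that starts at height $R-\epsilon$ exists on $[0,\frac\pi2]$, with $0<u<\frac\pi2$ and $(\lambda,\mu)\in\mathcal A$. Its value $\Psi_\epsilon(R)$ at $\theta=\frac\pi2$ tends to $\Phi(R,c_0(R))$ as $\epsilon\to0$, uniformly on $I$.
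\end{proposition}

This is also proved in Section \ref{sec: proofs}.

\begin{proof}[Proof of Theorem \ref{thm: B}]
Let $\bar\Phi$ be $\Phi$ with the sign of the second component reversed, and consider
$$\Xi(R,\theta_0)=\Phi(R,c_0(R))-\bar\Phi(\theta_0,c_0(R)).$$
Define $\tilde R=\tilde R(R)$ near $R_*$ by $c_2(\tilde R)=c_0(R)$. Its derivative is negative, so $s=R-\tilde R$ and $t=\theta_0-\tilde R$ are coordinates centred at $(R_*,R_*)$. In these coordinates
$$\Xi=\big(A(s-t),\,B(s+t)\big)+O(s^2+t^2).$$
By Lemma \ref{lemma: jacobi} the point $(R_*,R_*)$ is a non-degenerate zero of $\Xi$. The continuous maps $\Psi_\epsilon(R)-\bar\Phi(\theta_0,c_0(R))$ converge uniformly to $\Xi$. By the stability of the Brouwer degree they have zeros $(R_\epsilon,\theta_\epsilon)$ tending to $(R_*,R_*)$.

At such a zero the solution starting at height $R_\epsilon-\epsilon$ continues past $\theta=\frac\pi2$ as the reflection of the solution rising from $\theta_\epsilon$. This is a closing curve with $(\lambda,\mu)\in\mathcal A$ throughout. It generates an embedded hypersphere with principal curvatures in $\Gamma_k$ and $H_k=\cot^kR_\epsilon\to q^{k/2}$. It is not round, since $\mu<0<\lambda$ at $\theta=\frac\pi2$.

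Finally, the curves converge to the round sphere on compact subsets of $[0,R_*)$, while $u(\frac\pi2)\to\frac\pi2-R_*$. So the minimum of $u$ on $[0,\frac\pi2]$ is interior and tends to $0$. There $\lambda=\cot u\to\infty$, and hence a subsequence is pairwise non-congruent.
\end{proof}

\section{Proof of Propositions \ref{prop: types} and \ref{prop: neck}}\label{sec: proofs}

The three parts of Proposition \ref{prop: types} are proved in subsections \ref{sec: i} to \ref{sec: iii}, where $b=k-1$ and $c=c_1(r)$. Subsection \ref{sec: neck} returns to the setting of subsection \ref{sec: elliptic}.

\subsection{Proof of Proposition \ref{prop: types} (i)}\label{sec: i}

Fix $h\in(0,r)$. On $(0,\theta_h)$ we have $y'<0$ and $\kappa<\lambda$, so $\lambda$ increases by $(**)$. Thus $u$ and $\varrho$ decrease to limits $u_\infty<r$ and $\varrho_\infty<\tan r$. We first show that the curve stays away from $\theta=\pi$, and then read off its type from these limits.

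\begin{lemma}
One has $\theta_h<\pi$.
\end{lemma}
\begin{proof}
Suppose that $\theta_h=\pi$, and let $v=-\sin\alpha\in(0,1)$. By $(*)$, (\ref{eq: kappa-lower}) and (\ref{eq: lambda-mu}),
$$v'=\kappa\cos u+\cos\alpha\sin u\ge-av\cot\theta-C_1\varrho,$$
that is $(v\sin^a\theta)'\ge-C_1\varrho\sin^a\theta$. Integrate from $\theta>\frac\pi2$ to $\pi$. As $\varrho\sin^a\theta$ decreases on this range,
$$v(\theta)\le C_1(\pi-\theta)\,\varrho(\theta).$$
Hence $v\to0$, and $|u'|/u$ is bounded near $\pi$. It follows that $u_\infty>0$ and $\varrho_\infty=\tan u_\infty$.

For $\theta>\frac\pi2$ we have $m\ge\tan^2u$, so $\kappa\varrho\ge g(\tan^2u,c\varrho^k)$. By (\ref{eq: compare}) this gives $\liminf_{\theta\to\pi}\kappa>-\tan u_\infty$. Then $v'>0$ near $\pi$, which is impossible for a positive function tending to $0$.
\end{proof}

\begin{lemma}
If $u_\infty>0$, then $h$ is of type 1.
\end{lemma}
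\begin{proof}
Here $\varrho_\infty\ge\tan u_\infty>0$, and $\cos\alpha=\tan u/\varrho$ has a positive limit. Since also $P>0$ on $[0,m_1]$, the solution extends past $\theta_h$. At $\theta_h$ one of the inequalities $\alpha<0$, $m>0$, $m<m_1$, $\kappa\varrho<1$ becomes an equality.

If $\alpha=0$, then $\varrho=\tan u$ and $m=\tan^2u$. So $\kappa>-\tan u$ by (\ref{eq: compare}), and $\alpha'<0$. This contradicts $\alpha<0$ before $\theta_h$. Hence $\alpha(\theta_h)<0$, and by (\ref{eq: Tx}) the derivative $x'$ has the sign of $\varrho^2-m$.

If $m=0$, then $x'>0$ and $\kappa=c\varrho^{k-1}<0=\mu$. So $\mu'<0$ by $(**)$, contradicting $\mu<0$ before $\theta_h$. If $m=m_1$, then $\kappa\varrho>1$, which is also impossible.

Therefore $\kappa\varrho=1$. This forces $m>m_0>\varrho^2$, so $x'<0$. Since $\kappa=\lambda>\mu$, equation $(**)$ gives $\lambda'=0$ and $\mu'<0$. Hence $m'>0$ and $(\kappa\varrho)'=m'\,\partial_mg>0$.
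\end{proof}

\begin{lemma}
If $u_\infty=0$, then $h$ is of type 2 or of type 3.
\end{lemma}
\begin{proof}
Suppose first that $\varrho_\infty>0$. Then $\lambda$ has a finite positive limit and $\alpha\to-\frac\pi2$. So $\mu$, and with it $\kappa$, converges. As $d\lambda/d\log y=\kappa-\lambda$ and $\log y\to-\infty$, the limit of $\kappa-\lambda$ is zero. Thus $h$ is of type 3.

Now suppose that $\varrho_\infty=0$. Since $\theta_h<\pi$, the curvature $\mu$ is bounded, and so is $\kappa$, because $K$ is smooth across $\varrho=0$. From $\nu_y'=\kappa y'$ we see that $\nu_y=\cos\alpha\cos u$ converges. Its limit is positive, since otherwise $\lambda=\nu_y/y$ would be bounded. So $\alpha$ has a limit in $(-\frac\pi2,0]$ and the solution extends past $\theta_h$. The limit is not $0$, as the solution would then be $u\equiv0$. Thus $h$ is of type 2.
\end{proof}

The three types exclude each other, so part (i) follows.

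\subsection{Proof of Proposition \ref{prop: types} (ii)}\label{sec: ii}

On compact subsets of $[0,\pi)$ the solution exists for small $h$ and has the form $u=h\phi+O(h^2)$. To first order in $h$ we have $\kappa=-h(\phi''+\phi)$ and $\mu=-h(\phi+\phi'\cot\theta)$. So (\ref{eq: K-expansion}) gives
$$(\phi'\sin^a\theta)'=-\Lambda\phi\sin^a\theta,\qquad\phi(0)=1,\quad\phi'(0)=0,$$
where $\Lambda=a+1+c$ if $k=2$ and $\Lambda=a+1$ if $k\ge3$. In both cases $\Lambda>0$.

If $\phi$ were non-negative on $(0,\pi)$, then $\phi'\sin^a\theta$ would be bounded above by a negative constant near $\pi$. As $a\ge1$, this would give $\phi\to-\infty$. So $\phi(\bar\theta)<0$ for some $\bar\theta<\pi$. For small $h$ we then have $u(\bar\theta)<0$ and $\kappa\varrho<1$ on $[0,\bar\theta]$. By part (i), $h$ is of type 2.

\subsection{Proof of Proposition \ref{prop: types} (iii)}\label{sec: iii}

By $(*)$ the definition of $m$ can be written as $m=\tan^2u+\frac12(\tan^2u)'\cot\theta$. For $\frac\pi2<\theta<\theta_h$ both summands are positive, so
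$$|(\tan^2u)'|\le2m_1|\tan\theta|.$$
Choose $\bar\theta\in(\frac\pi2,\pi)$ with $\int_{\bar\theta}^\pi2m_1|\tan\theta|\,d\theta<\frac14\tan^2r$. If $h$ is close to $r$, the solution exists on $[0,\bar\theta]$ and satisfies $\tan^2u>\frac12\tan^2r$ there. Hence $\tan^2u>\frac14\tan^2r$ on all of $(0,\theta_h)$, and $h$ is of type 1.

\subsection{Proof of Proposition \ref{prop: neck}}\label{sec: neck}

The solution goes through three stages. It first follows the round sphere while $\lambda$ grows. Once $\lambda$ is large, $\kappa$ is very negative and the curve turns upwards within a short interval of $\theta$. On the way up $\lambda$ is attracted to its value on the rising solution.

We begin by fixing constants. Since $b\ge k$, the quotient $K/\lambda$ tends to $-(b-k+1)/k<0$ as $\lambda\to\infty$ with $\mu$ and $c$ bounded. So there are $\gamma>0$ and $L>\tan R_*$ such that
\begin{equation}\label{eq: large}
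(\lambda,\mu)\in\mathcal A\ \text{ and }\ K\le-\gamma\lambda\qquad\text{if }\lambda\ge L,\quad|\mu|\le\cot R_*+1,\quad0<c\le2c_*.
\end{equation}
Choose $\lambda_-<\tan R_*$ with $(\lambda_-,-\cot R_*)\in\mathcal A$. Let $G(y,\theta,\lambda,c)=K-\lambda$ be the right-hand side of the second equation in (\ref{eq: y-system}), taken with $\sin\alpha>0$. By (\ref{eq: monotone}) the function $G(0,R_*,\cdot\,,c_*)$ has negative derivative on $[\lambda_-,L]$, and it vanishes at $\tan R_*$. So there is a small $\delta>0$, with $R_*+2\delta<\frac\pi2$, such that the following hold in the region $y\le\delta$, $|\theta-R_*|\le2\delta$, $|c-c_*|\le\delta$:
\begin{enumerate}[(a)]
\item Where $\lambda\ge L$, the conclusion of (\ref{eq: large}) holds. Hence $\alpha'\ge\gamma\cos u\cot u-\sin u\ge\gamma/(2y)$, and in $(\nu_yy^\gamma)'=(\kappa+\gamma\lambda)y^\gamma y'$ the factor $\kappa+\gamma\lambda$ is non-positive.
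\item Where $0<\lambda\le L$, one has $|d\theta/dy|\le\frac12$.
\item For $\lambda\in[\lambda_-,L]$ and $\sin\alpha>0$ one has $(\lambda,\mu)\in\mathcal A$ and $\partial_\lambda G<0$. Moreover $G>0$ at $\lambda_-$ and $G<0$ at $L$.
\end{enumerate}
Let $I\subset[R_*-\delta,R_*+\delta]$ be so short that $|c_0(R)-c_*|\le\delta$ and $\Phi(R,c_0(R))$ is defined for $R\in I$. By compactness it suffices to consider sequences $\epsilon_j\searrow0$ and $R_j\to R$ in $I$, and to prove existence for large $j$ together with $\Psi_{\epsilon_j}(R_j)\to\Phi(R,c_0(R))$.

\begin{lemma}\label{lemma: descent}
For large $j$ the solution exists, with $(\lambda,\mu)\in\mathcal A$, up to a first positive zero of $\alpha$. At this zero $y=y_j>0$, and as $j\to\infty$ one has $y_j\to0$ and $\theta\to R$.
\end{lemma}
\begin{proof}
Let $J$ be the largest initial subinterval of $(0,R_*+2\delta)$ on which the solution exists with $u>0$, $\alpha<0$ and $(\lambda,\mu)\in\mathcal A$. On $J$ we have $x'>0$ and $y'<0$. The solutions converge smoothly to the round sphere on compact subsets of $[0,R)$, so $J$ contains points $\theta_j\to R$ with $y(\theta_j)\to0$.

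At $\theta=0$ we have $\lambda>\cot R_j$, and therefore $\kappa=\mu<\cot R_j$ by (\ref{eq: monotone}). As long as $\kappa<\lambda$, equation $(**)$ gives $\lambda'>0$, and $w=\mu-\kappa$ satisfies
$$w'=-(1-\partial_\mu K)\frac{x'}x\,w-\lambda'\,\partial_\lambda K .$$
So $w'>0$ wherever $w<0$, and $w(0)=0$ implies $w\ge0$. Then $\mu'\le0$ by $(**)$. It follows that on all of $J$ the function $\lambda$ increases and
$$\kappa\le\mu<\cot R_j<\lambda.$$

In particular $\nu_y-y\cot R_j$ increases from a positive initial value. So $\nu_y$ has a positive lower bound, and $\lambda=\nu_y/y\ge L$ once $y$ is small enough. From then on $\nu_yy^\gamma$ is non-decreasing by (a). Since $\nu_y\le1$, the function $y$ has a positive lower bound on $J$, which depends on $j$. So does $\cos\alpha=\lambda\tan u$. Beyond $\theta_j$ we also have $\mu\ge-\tan u(\theta_j)$ and $\lambda>\cot R_j$, so for large $j$ the pair $(\lambda,\mu)$ stays away from $\partial\mathcal A$. Hence $J$ ends either at a zero of $\alpha$ or at $R_*+2\delta$.

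The part of $J$ beyond $\theta_j$ consists of an interval with $\lambda\le L$ followed by one with $\lambda\ge L$; either may be empty. By (b) and (a) their lengths are at most $y(\theta_j)/2$ and $2\pi y(\theta_j)/\gamma$. So the end point of $J$ tends to $R$, and for large $j$ it is a zero of $\alpha$.
\end{proof}

\begin{lemma}\label{lemma: turn}
For large $j$ the solution continues, with $\lambda\ge L$, to a point where $\lambda=L$ and $\alpha>0$. At this point $y\to0$ and $\theta\to R$ as $j\to\infty$.
\end{lemma}
\begin{proof}
At the zero of $\alpha$ we have $\lambda=\cot u>L$ for large $j$. As long as $\lambda\ge L$ and the solution stays in the region fixed above, (a) shows that $\alpha$ is positive and increasing and that $\nu_yy^\gamma$ is non-increasing. Hence
$$Ly^{1+\gamma}\le\nu_yy^\gamma\le y_j^\gamma .$$
So $y\to0$ uniformly on this interval, and by (a) its length tends to $0$. Moreover $\cos\alpha\ge L\tan u\ge Ly_j$ on it, so the solution does not cease to exist. The interval can therefore only end with $\lambda=L$.
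\end{proof}

From this point on we use (\ref{eq: y-system}). By (b) and (c) the solution continues up to $y=\delta$, with $|\theta-R_*|<2\delta$ and $\lambda\in[\lambda_-,L]$. Every subsequence has a further subsequence that converges locally uniformly on $0<y\le\delta$ to a solution of (\ref{eq: y-system}) with $c=c_0(R)$. By (b) and Lemma \ref{lemma: turn} the limit satisfies $|\theta-R|\le y/2$.

Let $\ell$ be the zero of $G(0,R,\cdot\,,c)$ in $[\lambda_-,L]$. We claim that $\lambda\to\ell$ along the limit solution as $y\to0$. Given $\eta>0$, for all small $y$ the function $G$ is bounded above by a negative constant where $\lambda\ge\ell+\eta$. If $\lambda\ge\ell+\eta$ held at such a $y$, then $\lambda$ would grow at least linearly in $-\log y$ as $y$ decreases, and would exceed $L$. The case $\lambda\le\ell-\eta$ is excluded in the same way.

By the uniqueness in Proposition \ref{prop: start} (ii), the limit is the solution rising from $R$. So the whole sequence converges to it at $y=\delta$. From there to $\theta=\frac\pi2$ the equation $(*)$ is regular along the rising solution. Continuous dependence on initial values now gives existence up to $\frac\pi2$ for large $j$, with $0<u<\frac\pi2$ and $(\lambda,\mu)\in\mathcal A$, and $\Psi_{\epsilon_j}(R_j)\to\Phi(R,c_0(R))$. This proves Proposition \ref{prop: neck}. \qed

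\end{document}
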